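\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Solvable and nilpotent K3 groups]{The largest solvable and nilpotent symmetries of K3 surfaces in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every positive characteristic, we find the maximal orders of finite solvable and nilpotent groups acting on K3 surfaces, and we determine all the actions of maximal order.
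\end{abstract}

\maketitle

\section{Introduction}

Oguiso [Og] proved that the Fermat quartic is the only complex K3 surface carrying a solvable, or a nilpotent, finite group of the largest possible order. This note solves the same problem in all characteristics, with no assumption on the surface or on the action. The result is Theorem \ref{main}.

The ground field $k$ is algebraically closed of characteristic $p>0$. A \emph{K3 group} on a K3 surface $X$ is a finite group $G$ of automorphisms of $X$. It is \emph{tame} if $p\nmid|G|$ and \emph{wild} otherwise. An isomorphism of pairs $(X,G)\simeq(X',G')$ is an isomorphism of surfaces which conjugates $G$ onto $G'$.

For $p\ne2$, the Fermat quartic $X_4\subset\PP^3$ carries the solvable group $\tilde F_{384}=(\mu_4^4:S_4)/\mu_4$ of order $1536$ and its Sylow $2$-subgroup $\tilde F_{128}$ of order $512$. These are the extremal groups over $\mathbf C$. In small characteristic, Artin--Schreier covers of the plane do better. For a polynomial $b$, let $Y(b)$ be the smooth minimal model of
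$$w^p-w=b(x,y).$$

\begin{definition}
For $p=2,3$, the \emph{standard polynomials} are
$$x^4y+xy^4+\delta y^3+\epsilon xy\quad(p=2),\qquad x^3y-xy^3+\delta y^2\quad(p=3),$$
where $\delta,\epsilon\in k$. For such $b$, let $U(b)$ be the group of automorphisms of $Y(b)$ lying over maps of the form
\begin{equation}\label{shear}
(x,y)\mapsto(x+cy+a,\ y+a').
\end{equation}
Let $Y_p$ be the surface with $\delta=\epsilon=0$. Let $G_p$ be the group of its automorphisms lying over affine maps of the $(x,y)$-plane; for $p=2$ we require these maps to preserve the direction of the $x$-axis.

For $p=5$, put $Y_5=Y(x^6+y^2)$, and let $G_5$ be the group of its automorphisms of the form $(x,y,w)\mapsto(\lambda x+a,\ \pm\lambda^3y,\ \lambda^6w+a'x+c)$.
\end{definition}

\begin{theorem}\label{main}
Define $s(p)$ and $n(p)$ by the following table.
$$\begin{array}{|c|c|c|c|c|}\hline
p&2&3&5&\ge7\\\hline
s(p)&30720&46656&6000&1536\\\hline
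n(p)&2048&729&512&512\\\hline
\end{array}$$
Let $G$ be a K3 group on a K3 surface $X$ in characteristic $p$.
\begin{enumerate}
\item If $G$ is solvable, then $|G|\le s(p)$. Equality holds if and only if $(X,G)$ is isomorphic to $(Y_p,G_p)$ for $p\le5$, and to $(X_4,\tilde F_{384})$ for $p\ge7$.
\item If $G$ is nilpotent, then $|G|\le n(p)$. Equality holds if and only if $(X,G)$ is isomorphic to $(Y(b),U(b))$ with $b$ standard for $p\le3$, and to $(X_4,\tilde F_{128})$ for $p\ge5$.
\end{enumerate}
\end{theorem}

In characteristic $3$ the forms $x^3y-xy^3$ and $x^4+y^4$ are equivalent, so $Y_3\simeq X_4$. Thus the largest solvable group singles out the Fermat quartic in every characteristic other than $2$ and $5$.

Over $\mathbf C$, all K3 groups have now been classified by Brandhorst and Hofmann [BH]. In positive characteristic, tame symplectic groups were classified by Dolgachev--Keum [DKe] and Ohashi--Sch\"utt [OS]. The latter paper also finds all symplectic groups on the supersingular surface of Artin invariant $1$, and Friesen [Fr] finds the extensions of the maximal ones. Our $G_3$ and $G_5$ are subgroups of the classical unitary examples in that list. The groups $G_2$ and $U(b)$ in characteristic $2$, on the other hand, do not act on that surface. For arbitrary Artin invariant and odd $p$, Wang and Zheng [WZ1] bound the $p$-part of the order of a symplectic group; see also [WZ2] for $p=7$ and arXiv:2612.51070 for $p=5$.

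The tame case of Theorem \ref{main} follows quickly from [Og] and [DKe] by lifting, so the work lies in the wild case, above all for $p=2,3$. We use Mukai's averaging of characters [Mu] throughout. The idea of passing to an overlattice of smaller Artin invariant and studying the new roots is taken from [WZ1]. For $p=2$ we do this one step at a time. Bessel's inequality then shows that either a certain weighted order of the group does not decrease, or a distinguished involution appears, which leads to the Barnes--Wall lattice.

Section 2 collects the tools. Section 3 reduces the theorem to three propositions on supersingular surfaces, which are proved in Sections 4, 5 and 6.

\section{Basic properties of K3 groups in positive characteristic}

The action on $2$-forms gives an exact sequence
$$1\longrightarrow G_N\longrightarrow G\longrightarrow\mu_I\longrightarrow1,\qquad p\nmid I,$$
where $G_N$ is the symplectic part. The action of $G$ on $H^2(X,\Q_\ell)$ is faithful [Ke, Theorem 1.4]. Write $\chi(g)=2+\operatorname{tr}(g|H^2)$ and $r(G)=\dim(H^2)^G\ge1$. Then $r(G)+2$ is the average of $\chi$ over $G$. In particular,
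\begin{equation}\label{avg}
r(G)\le6+16/|G|\qquad\text{if $\chi(g)\le8$ for all $g\ne1$.}
\end{equation}

\begin{theorem}[{[DKe], [OS, Theorem 1.1]}]\label{tame}
Wild K3 groups exist only for $p\le11$. A tame symplectic K3 group $H$ is isomorphic to a subgroup of $M_{23}$, and $r(H)\ge2$. Its elements $g\ne1$ satisfy
$$\begin{array}{|c|c|c|c|c|c|c|c|}\hline
\operatorname{ord}g&2&3&4&5&6&7&8\\\hline
\chi(g)=|X^g|&8&6&4&4&2&3&2\\\hline
\end{array}$$
and no other orders occur. The stabilizer in $H$ of a point embeds in $\SL_2(k)$.
\end{theorem}

We record some consequences for such $H$. By the maximal subgroups and centralizers of $M_{23}$ [At], we have $|H|\le1152$ if $H$ is solvable and $|H|\le180$ if $H$ is nilpotent. If $|H|$ is odd, it is $1,3,5,7,9$ or $21$. If $H\ne1$ is elementary abelian, its order is $2,4,8,16,3,9,5$ or $7$. The groups $C_2,C_3,C_5,C_7,C_3^2,Q_{16}$ have $r=14,10,6,4,6,3$. With \eqref{avg}, this bounds the integers $m$ satisfying $\varphi(m)\le r(H)-1$:
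\begin{equation}\label{table}
\begin{array}{|c|c|c|c|c|c|}\hline
|H|&1&2&3,\ 4&\ge5&>16\\\hline
m\le&66&42&30&18&12\\\hline
\end{array}
\end{equation}
The same bounds hold for symplectic groups over $\mathbf C$.

\begin{lemma}\label{lift}
Let $G$ be tame. If $I>1$, then $(X,G)$ lifts to characteristic $0$. In any case $\varphi(I)\le r(G_N)-1$. If $G$ is solvable (resp.\ nilpotent), then $|G|\le1536$ (resp.\ $512$), with equality only for $(X_4,\tilde F_{384})$ (resp.\ $(X_4,\tilde F_{128})$).
\end{lemma}

\begin{proof}
The case $I=1$ was just treated, so let $I>1$. Since $G$ is tame, the obstructions to lifting $X$ equivariantly, together with a linearized ample line bundle, lie in $H^2(T_X)^G$ and $H^2(\mathcal O_X)^G$. The first group vanishes by [RS], and the second because $I>1$. So there is a projective lift over $W(k)$, with the same $G_N$, $I$ and $\chi$. The inequalities now follow from [Ni1] and [Og, Theorem 1.2].

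In the case of equality, [Og] identifies the geometric generic fibre with the Fermat pair and shows that the invariant Picard group has rank one. The Fermat pair has good polarized reduction, as $p$ is odd. By the Matsusaka--Mumford theorem, the isomorphism specializes.
\end{proof}

If $t$ has order prime to $p$ and commutes with a $p$-element $g$, then the Deligne--Lusztig formula [DL, Theorem 3.2] gives $\chi(gt)=\operatorname{tr}(g|H^*(X^t))$. Hence
\begin{equation}\label{DL}
\chi(gt)=|(X^t)^g|\quad\text{if $X^t$ is finite.}
\end{equation}
We also use the congruence $\chi(gt)\equiv\chi(g)\pmod\ell$ when $t$ has prime order $\ell$.

For the rest of this section $X$ is supersingular and $N=\NS(X)$. For a lattice $L$ we put $A_L=L^*/L$. A \emph{root} is a vector of $L$ of square $-2$.

\begin{theorem}[{[RS], [Ny], [OS, Theorem 3.1 and its proof]}]\label{ss}
The lattice $N$ is even of signature $(1,21)$, and $A_N\simeq\F_p^{2\sigma}$ with $\sigma\ge1$. If $p=2$, then $x^2\in\Z$ for all $x\in N^*$, and $x^2\bmod2$ is a non-split quadratic form on $A_N$. If $g$ acts on $H^2(\mathcal O_X)$ by $\lambda$, its eigenvalues on $A_N\otimes k$ are $\lambda^{1/p^i}$, $0\le i<2\sigma$. Symplectic automorphisms act trivially on $A_N$.
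\end{theorem}

Thus a non-symplectic automorphism has no eigenvalue $1$ on $A_N$. Since the eigenvalues of an isometry are closed under inversion, we also get
\begin{equation}\label{index}
\text{$-1$ is a power of $p$ modulo $I$.}
\end{equation}

For a group $Q$ of isometries of $N$, put $N_Q=(N^Q)^\perp$, $r(Q)=\rk N^Q$ and $\chi=2+\operatorname{tr}_N$. Call $Q$ \emph{admissible} if it is finite, it acts trivially on $A_N$, and $N_Q$ is negative definite without roots. Symplectic K3 groups are admissible, because they fix an ample class.

Let $\langle g\rangle$ be admissible, and put $S=N_g$ and $T=N^g$. The projections of $N^*$ to $S^*$ and $T^*$ are surjective. It follows that $(1-g)S^*\subset S$, and that $pT^*\subset T$ if $g$ has order $p$. Likewise, an isometry which is trivial on $T$ and on $A_N$ is trivial on $A_S$. The glue group $\Gamma=N/(S\oplus T)$ embeds in $A_S$ and in $A_T$, and
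\begin{equation}\label{glue}
A_N=\Gamma^\perp/\Gamma\quad\text{surjects onto $A_S/\Gamma$ and onto $A_T/\Gamma$.}
\end{equation}

\begin{lemma}\label{nik}
Let $n=\rk S$, and let $l$ be the minimal number of generators of $A_S$. For a prime $\ell$, let $m_\ell$ be the number of factors $\Phi_{\ell^j}$, $j\ge1$, of the characteristic polynomial of $g$. Then $l\le\max m_\ell$ and $|A_S|\le\prod\ell^{m_\ell}$. If $n\le19$ and $n+l\le21$, then $(S,g)$ comes from a symplectic automorphism of a complex K3 surface.
\end{lemma}

\begin{proof}
The group $A_S$ is a quotient of $S^*/(1-g)S^*$, whose order is $\det(1-g|S)=\prod\ell^{m_\ell}$. Under the last hypothesis, $S$ embeds primitively in the K3 lattice [Ni2, Corollary 1.12.3], and [Ni1, Theorem 4.3] applies.
\end{proof}

In this case we say that $g$ is \emph{of Nikulin type}. Its order and $\chi(g)$ are then as in the table of Theorem \ref{tame}, and $S\simeq E_8(2)$ if $g$ is an involution.

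We shall also need Rogers' bound for the center density of sphere packings, which is less than $0.12$ in dimension $16$ and less than $0.33$ in dimension $20$ [CS, Table 1.2]. For an even definite lattice $S$ without roots, it gives
\begin{equation}\label{rogers}
|A_S|>64\ \text{ if }\rk S=16,\qquad |A_S|>9\ \text{ if }\rk S=20.
\end{equation}

\begin{lemma}\label{inv}
Let $p$ be odd and let $\iota$ be a symplectic involution. A $p$-group commuting with $\iota$ acts faithfully on the eight points of $X^\iota$.
\end{lemma}

\begin{proof}
Suppose that $g$ of order $p$ fixes these points, so that $\chi(g\iota)=8$. Let $a,a'$ be the multiplicities of $\Phi_p$ for $g$ on $N_\iota$ and $N^\iota$. Then $8=(16-pa')-(8-pa)$, so $a=a'$. Also $(p-1)a\le8$. For $g\iota$ we get $n=8+(p-1)a\le16$ and $l\le\max(8-(p-1)a,a)$, whence $n+l\le20$. So $g\iota$ is of Nikulin type, which contradicts $\chi(g\iota)=8$.
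\end{proof}

\begin{lemma}\label{ample}
Let $p=3$ or $5$, and let $B$ be a $p$-group on $X$ such that $N_B\otimes\Q$ is irreducible of dimension at least $18$. Then the ample cone meets $N^B\otimes\R$ in a full Weyl chamber of $N^B$.
\end{lemma}

\begin{proof}
The $(-2)$-curves orthogonal to an invariant nef class of positive square are linearly independent, and there are at most $21$ of them. So their $B$-orbits have length at most $9$ and span trivial representations. All these curves therefore lie in $N^B$.
\end{proof}

\section{Reduction to three propositions}

In the next three statements, $X$ is supersingular and $G$ is a wild K3 group on $X$.

\begin{proposition}\label{P5}
Let $p\ge5$. If $G$ is solvable and $|G|\ge s(p)$, then $p=5$ and $(X,G)\simeq(Y_5,G_5)$. If $G$ is nilpotent, then $|G|<512$.
\end{proposition}

\begin{proposition}\label{P3}
Let $p=3$. If $G$ is solvable and $|G|\ge46656$, then $(X,G)\simeq(Y_3,G_3)$. If $G$ is nilpotent and $|G|\ge729$, then $(X,G)\simeq(Y(b),U(b))$ with $b$ standard.
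\end{proposition}

\begin{proposition}\label{P2}
Let $p=2$. If $G$ is solvable and $|G|\ge30720$, then $(X,G)\simeq(Y_2,G_2)$. If $G$ is nilpotent and $|G|\ge2048$, then $(X,G)\simeq(Y(b),U(b))$ with $b$ standard.
\end{proposition}

By the Tate conjecture ([MP], [KMP], [IIK]), a K3 surface which is not supersingular has finite height. So Theorem \ref{main} follows from these propositions, Lemma \ref{lift}, and Lemmas \ref{height} and \ref{exist} below.

\begin{lemma}\label{height}
Let $G$ be wild and $X$ of finite height $h$. Then $|G|<s(p)$ if $G$ is solvable, and $|G|<n(p)$ if $G$ is nilpotent.
\end{lemma}

\begin{proof}
Specializing without changing $h$, we may assume $k=\bar\F_p$. The part of $H^2_{\rm cris}\otimes\Q$ of slope $<1$ is a simple isocrystal, whose endomorphisms form a central division algebra $D$ of degree $h$ over $\Q_p$. Let $G_0$ and $\bar G$ be the kernel and the image of $G\to D^\times$.

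For $g\in G_0$, the space $(1-g)H^2$ has pure slope $1$, by duality. The characteristic polynomial of Frobenius on it is rational and independent of the cohomology theory [KM]. Its normalized roots are thus algebraic integers with all conjugates of absolute value $1$, hence roots of unity. By the Tate conjecture, $(1-g)H^2$ is spanned by divisors. The lattice $\NS(X)$ is primitive in integral $\ell$-adic and crystalline cohomology, and $X$ lifts to characteristic $0$ with all of $\NS(X)$ [LM, Section 4]. So $G_0$ acts trivially on $A_{\NS(X)}$. By the Torelli theorem, $G_0$ acts symplectically on a complex K3 surface, with the same value of $r=r(G_0)$. Clearly $r\ge2h+1$.

The group $\bar G\subset D^\times$ has a normal Sylow $p$-subgroup with cyclic quotient, and that subgroup is cyclic or generalized quaternion. Hence $\bar G$ has a cyclic subgroup, of order $m$ say, of index at most $p-1$ for odd $p$ and at most $6$ for $p=2$. If $G$ is nilpotent, these indices improve to $1$ and $2$. A generator acts on $(H^2)^{G_0}$ with rational characteristic polynomial and fixes an ample class, so $\varphi(m)\le r-1$.

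Let $p\le3$. If $r\le4$, then $h=1$ and $|\bar G|\le2$; by Mukai's list [Og, Proposition 5.3], $|G|\le768$, and $|G|\le256$ in the nilpotent case. If $r\ge5$, then $|G_0|\le48$ by Xiao's table [Xi], so $|G_0|m\le576$ by \eqref{table}. Multiplying by the indices above gives the claim.

Let $p\ge5$. If $p$ divides $|\bar G|$, then $p-1$ divides $h$. So $r\ge9$, $|G_0|\le4$ and $|G_0|m\le120$. Thus $|G|\le1200$, and $|G|\le120$ if $G$ is nilpotent. Otherwise $\bar G$ is cyclic and $p$ divides $|G_0|$. Mukai's list then gives $|G|\le160\cdot12$ for $p=5$, $|G|\le21\cdot6$ for $p=7$, and $|G|\le60$ if $G$ is nilpotent.
\end{proof}

Put $q=4$ if $p=2$ and $q=3$ if $p=3$. Call a polynomial \emph{reduced} if none of its monomials is a $p$-th power; in particular it has no constant term. Each $b$ is congruent to a unique reduced $\bar b$ modulo polynomials $f^p-f$. For reduced $b\neq0$, an affine map $\gamma$ lifts to $Y(b)$ if and only if $\overline{b\circ\gamma}=\pm b$, and then it has $p$ lifts. We say that $\gamma$ \emph{preserves} $b$ if the sign is $+$.

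\begin{lemma}\label{exist}
The pairs in Theorem \ref{main} consist of a K3 surface and a solvable (resp.\ nilpotent) group of order $s(p)$ (resp.\ $n(p)$).
\end{lemma}

\begin{proof}
For $p=3$ the equation defines a smooth quartic. For $p=2$ it defines a double sextic $W^2+x_0^3W=x_0(x^4y+xy^4)+\cdots$, whose singularities are five nodes over $x_0=0$. The surface $Y_5$ is the double plane branched along the smooth sextic $w^5-w=x^6$. So all are K3 surfaces.

Let $p\le3$, let $b$ be standard, and let $\gamma$ be as in \eqref{shear}. If $\gamma$ lifts, the leading form of $b$ forces $c\in\F_q$. For such $c$, the difference $\overline{b\circ\gamma}-b$ is a linear form. With $\epsilon=0$ for $p=3$, its coefficients are
\begin{equation}\label{linear}
a'^{1/q}-a'^q+\epsilon a'\quad\text{and}\quad a^q-a^{1/q}+\epsilon a+(\text{terms in }a',c).
\end{equation}
They vanish for exactly $q^4$ pairs $(a,a')$. So $|U(b)|=pq^5=n(p)$.

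The linear parts of $G_p$ preserve $x^qy-xy^q$ up to sign. They form an extension of $A_4$ by $\mu_5$ for $p=2$, and of $S_4$ by $\mu_8$ for $p=3$. Hence $G_p$ is solvable, of order $2\cdot256\cdot60$ or $3\cdot81\cdot192$.

Finally, the triangular group $G_5$ is given by $\lambda^{24}=1$, $a^{25}=-a$, $a'=-\lambda a^5$ and $c^5-c=a^6$. Its order is $2\cdot24\cdot25\cdot5$.
\end{proof}

We close with a converse, to be used in Sections 5 and 6.

\begin{lemma}\label{normal}
Let $p\le3$, and let $C\subset k$ be an additive group of order $q$. Let $b$ be reduced, with leading form proportional to $y\prod_{c\in C}(x+cy)$. Suppose that $b$ is preserved by $q$ translations along the $x$-axis and, for each $c\in C$, by a map \eqref{shear}. Then $b$ becomes standard after a translation and a scaling of $x,y$. If moreover a homothety of order $5$ (for $p=2$) or $8$ (for $p=3$) lifts to $Y(b)$, we can arrange $b=x^qy-xy^q$.
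\end{lemma}

\begin{proof}
Let $b_j$ be the part of $b$ of degree $j$. For $p=2$, write $b_5=x^4y+\lambda x^2y^3+\mu xy^4$ and $b_4=\alpha x^3y+\beta xy^3$. The translation $x\mapsto x+a$ changes the cubic part by $\alpha ax^2y+(\lambda a^2+\beta a)y^3$. This vanishes for three non-zero values of $a$, so $\alpha=\beta=\lambda=0$. After scaling, $\mu=1$ and $C=\F_4$. Now $b_3(x+cy,y)=b_3(x,y)$ for all $c\in\F_4$, so $b_3=\delta y^3$. Also $b_2=\epsilon xy$, since $b$ is reduced.

For $p=3$, scale so that $b_4=x^3y-xy^3$, and write $b_3=\alpha x^2y+\beta xy^2$. The translation changes the quadratic part by $2\alpha axy+\beta ay^2$, so $b_3=0$. The maps \eqref{shear} then force $b_2=\delta y^2$.

In both cases a translation removes $b_1$, by \eqref{linear}. For the last assertion, take instead the center of the homothety as the origin. The homothety multiplies the parts $b_1,\dots,b_{q+1}$ by distinct constants, so $b=b_{q+1}$.
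\end{proof}

\medskip\noindent\textbf{Notation for Sections 4--6.} From now on $X$ is supersingular and $G$ is wild and solvable. We put $K=G_N$, and we choose a Sylow $p$-subgroup $P\subset K$ and a Hall $p'$-subgroup $H\subset G$. Thus $|G|=|P||H|$ and $|H|=|H_N|I$, and Lemma \ref{lift} applies to $H$. If $G$ is nilpotent, then $G=P\times H$. Recall that if $O_{p'}(K)=1$, then $O_p(K)$ contains its centralizer in $K$.

\section{Wild groups in characteristic at least 5}

We prove Proposition \ref{P5}. Let $g$ have order $p$. By Lemma \ref{nik}, $\chi(g)$ is $4$ or $-1$ for $p=5$, is $3$ for $p=7$, and is $2$ for $p=11$. There are no elements of order $p^2$: for $p=5$ such an element would have $n=20$ and $|A_S|\le5$, against \eqref{rogers}. For $p=7,11$ the average of $\chi$ over $C_p^2$ would not be an integer, so $P=\langle g\rangle$.

\subsection*{The case $p=11$}
Suppose that $t\in K$ of prime order $\ell\ne11$ commutes with $g$. Then $g$ fixes $X^t$ pointwise. So $\ell\ne2$ by Lemma \ref{inv}, and $\chi(t)=\chi(gt)\equiv2\pmod\ell$, which is false for $\ell=3,5,7$. A minimal normal $11'$-subgroup of $K$ would be centralized by $g$, so $O_{11'}(K)=1$. Thus $H_N$ is cyclic of order $1$, $2$ or $5$, and $|G|\le11\cdot90<1536$ by \eqref{table}. If $G$ is nilpotent, then $H_N=1$. So $G$ is cyclic, and $|G|\le66$ by [Ke].

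\subsection*{The case $p=7$}
By \eqref{index}, $I$ is prime to $21$. Suppose that $t\in K$ of order $3$ or $5$ commutes with $g$. Then $\rk N_t$ is $12$ or $16$, so $t$ acts non-trivially on $N_g\otimes\Q\simeq\Q(\zeta_7)^3$. This forces $t$ to have order $3$, and $gt$ to have characteristic polynomial $\Phi_1^4\Phi_7\Phi_{21}$, against Lemma \ref{nik}. Hence $C_K(g)=P\times C$ for a $2$-group $C$.

If $C\ne1$, take a central involution $\iota\in C$. By Lemma \ref{inv}, $g$ acts on $X^\iota$ as a $7$-cycle. So $C$ fixes all eight points, and $|C|=2$ by Theorem \ref{tame}. For nilpotent $G$ this gives $|H|\le\max(66,2\cdot26)$, so $|G|<512$.

In general, put $M=O_{7'}(K)$. For each prime, $g$ normalizes a Sylow subgroup of $M$. For an odd prime this subgroup has order at most $9$, so it is centralized by $g$ and is trivial. Thus $M$ is a $2$-group. The average of $\chi$ on the coset $gM$ is $3$ or $2$, according as $|C_M(g)|$ is $1$ or $2$. This average is the trace of $g$ on $H^*(X)^M$, so it is congruent to $r(M)+2$ modulo $7$. As $r(M)\ge2$, we get $r(M)\ge7$ and $|M|\le16$. Moreover $|H_N|=d|M|$, where $d=[N_K(P):C_K(P)]$ divides $6$.

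If $|H_N|\ge5$, then $\varphi(I)\le6$ and so $I\le10$. Together with \eqref{table}, this shows that $|H|\le210$ whenever $|H_N|\le21$.

Suppose that $|H_N|>21$. Then $|M|=8$ or $16$, and $g$ has a single non-trivial constituent $\F_2^3$ on the Frattini quotient of $M$. In $\GL_3(\F_2)$ an element of order $7$ is not conjugate to its inverse, so $d=3$. An element of order $3$ has a non-zero fixed vector in $\F_2^3$, so it centralizes an involution of $M$. Hence at least half of $H_N\setminus M$ consists of elements of order $6$, and $r(H_N)+2\le(10+4+4)/3$. So $I\le4$ and $|H|\le192$. In all cases $|G|\le1470<1536$.

\subsection*{The case $p=5$, $|P|=5$}
By \eqref{index}, $4\nmid I$. So $I\in\{1,2,3,6\}$ whenever $r(H_N)\le6$. If $|G|\ge6000$, then $|H|\ge1200$. This forces $I>1$ and $|H_N|>16$, hence $|H_N|\ge200$. By Mukai's list, $|H_N|$ is $288$ or $384$. Then $I=6$ and $|H|>1536$, against Lemma \ref{lift}.

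Let $G$ be nilpotent. If $H_N$ has a central involution $\iota$, then $H_N$ fixes the five points of $X^\iota$ moved by $g$, so $|H_N|=2$ by Theorem \ref{tame}. Otherwise $|H_N|\in\{1,3,7,9\}$. In all cases $|H|\le90$, so $|G|<512$.

\subsection*{The case $p=5$, $|P|\ge25$}
We have $r(P)\le2+20/|P|$ and $r(P)\equiv2\pmod4$. So $r(P)=2$, that is, $\sum_{g\ne1}(4-\chi(g))=20$. Hence exactly one subgroup $Z=\langle z\rangle$ of order $5$ in $P$ has $\chi(z)=-1$, and $Z$ is central. Put $T=N^z=N^P$ and $S=N_z$. The elements of $P\setminus Z$ have trace $0$ on $S$, so the character $\psi$ of the five-dimensional $\Q(\zeta_5)$-space $S\otimes\Q$ vanishes outside $Z$. Since $\langle\psi,\psi\rangle=125/|P|$, we get $|P|\le125$, and $\psi$ is irreducible if equality holds.

Choose $Z\subset A\subset P$ with $|A|=25$. Then $\psi|_A$ is a sum of five distinct characters. A $5'$-element centralizing $A$ acts by $\pm1$ on each eigenline, and with order at most $2$ on $T$. So it is trivial or an involution, and in the latter case it is non-symplectic by Lemma \ref{inv}. Thus $|C_H(A)|\le2$. In particular $|G|\le250$ if $G$ is nilpotent.

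A minimal normal $5'$-subgroup $E$ of $K$ is not centralized by $A$, so $E\simeq C_2^4$. Some element of order $5$ in $A$ then centralizes $E$. It acts trivially on $N_E$, which is a sum of $15$ distinct characters of $E$. This is impossible, as its coinvariant lattice has rank at least $16$. So $O_{5'}(K)=1$. Therefore $O_5(K)$ contains $Z$ and has order at least $25$, and $Z$ is normal in $G$. If $|O_5(K)|=25$, then $K/O_5(K)$ embeds in a Borel subgroup of $\GL_2(\F_5)$, which has a normal Sylow $5$-subgroup. So $P=O_5(K)$ in every case. If $|P|=25$, we obtain $|H|\le16\cdot2$ and $|G|<6000$.

Let $|P|=125$. Since $z$ has characteristic polynomial $\Phi_5^5$ on $S$, we have $\det S\equiv\Phi_5(1)^5\Phi_5(-1)^5\equiv5$ modulo squares. As $T$ is $5$-elementary, $\det T=-5$. So $T$ has a basis of simple roots $e_1,e_2$ with $e_1\cdot e_2=3$. By Lemma \ref{ample}, we may take $h=e_1+e_2$ to be ample and $G$-invariant. It has degree $2$, so $X$ is a double plane branched along a smooth sextic $F=0$ [SD].

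The non-abelian unipotent group $P$ fixes a unique point and a unique line of $\PP^2$. Hence $G$ acts by maps $(x,w)\mapsto(\lambda x+a,\ \beta w+a'x+c)$. We choose coordinates in which $H$ is diagonal and some commutator in $P$ is $w\mapsto w+1$. Then
$$F=u(x)(w^5-w)-b(x),\qquad\deg u\le1,\quad\deg b\le6.$$
Since $P$ contains an element with $a\ne0$, the polynomial $u$ is constant. By smoothness we may take $u=1$, and $\deg b=6$. The elements of $H$ satisfy $\beta^5=\beta=\lambda^6$. So $|H|\le2\cdot24$ and $|G|\le6000$. If equality holds, $\lambda$ runs over $\mu_{24}$, and $b$ is a multiple of $x^6$. Then $(X,G)\simeq(Y_5,G_5)$. \qed

\section{Wild groups in characteristic 3}

We prove Proposition \ref{P3}, beginning with the structure of $P$.

\begin{lemma}\label{three}
Every $3$-group $Q$ on $X$ satisfies $r(Q)\le4+18/|Q|$. If $|P|\ge81$, there are a subgroup $B\subset P$ of index at most $3$ and a subgroup $Z=\langle z\rangle\subset B$ of order $3$, central in $P$, with the following properties.
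\begin{enumerate}
\item $\chi(z)=-3$, and the elements of $B\setminus Z$ have order $3$ and $\chi=6$.
\item The lattice $T=N^z=N^B$ is $U\oplus A_2$ or $U(3)\oplus A_2$. The symmetry group of its Weyl chamber is $C_2$ or $S_4$, respectively. In the second case the simple roots form a basis $e_1,\dots,e_4$ with $e_i\cdot e_j=1$ for $i\ne j$. The group $P/B$ acts faithfully on $T$.
\item For $S=N_z$, the character $\psi$ of $B$ on $S\otimes\Q\simeq\Q(\zeta_3)^9$ vanishes outside $Z$. We have $|B|\le243$, and $\psi$ is irreducible if equality holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\ne1$ be a $3$-element with characteristic polynomial $\Phi_3^a\Phi_9^b\Phi_{27}^c$ on $N_g$. Then $24-\chi(g)=3a+6b+18c$ and $n+l\le3a+7b+19c$. By Lemma \ref{nik}, $\chi(g)\in\{6,0,-3,-6\}$ if $g$ has order $3$, and $\chi(g)\le3$ otherwise. This gives the first assertion.

The non-trivial irreducible rational representations of $P$ have dimension $2\cdot3^j$. So $r(P)=4$ or $2$. In the first case put $B=P$. In the second, $\rk N_P=20$ is not divisible by $6$, so $N_P$ has a two-dimensional constituent; let $B$ be its kernel. Then $|B|\ge27$ and $r(B)=4$, that is,
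$$\sum_{1\ne g\in B}(6-\chi(g))=18.$$
An element of order $9$ would lie in a subgroup of order $27$. That subgroup has at least $18$ elements of order at least $9$, which is too many. A subgroup of order $3$ contributes $0$, $12$, $18$ or $24$ to the sum. This proves (1), and $Z$ is central by uniqueness.

The lattice $T$ is even, hyperbolic and $3$-elementary of rank $4$, so it is one of the two listed [RS]. In each case the chamber is a simplex, whose diagram is $\tilde A_2$ with one vertex attached, or the complete graph on four vertices. This proves (2). The elements of $B\setminus Z$ have trace $0$ on $S$, and $\langle\psi,\psi\rangle=243/|B|$. This proves (3).
\end{proof}

\begin{lemma}\label{cent3}
An element $t\in G$ of prime order $\ell\ge5$ centralizes no $3$-subgroup $Q\subset G$ of order at least $27$.
\end{lemma}

\begin{proof}
Suppose it does. Since $t$ fixes an ample class in $N^Q$ and $r(Q)\le4$, it is trivial on $N^Q$. So it acts non-trivially on an isotypic component $W^e$ of $N_Q\otimes\Q$. The field $\operatorname{End}(W)$ is of the form $\Q(\zeta_{3^j})$, so $e\ge\ell-1\ge4$. Hence $\dim W=2$. The kernel of $W$ then has order at least $9$ and $r\ge10$, against Lemma \ref{three}.
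\end{proof}

\begin{lemma}\label{quartic}
If $|P|=729$, then $(X,P)\simeq(Y(b),U(b))$ with $b$ standard. The group $N_G(Z)$ acts on the $(x,y)$-plane by affine maps. The roots $e_i$ correspond to the four zeros of the leading form of $b$.
\end{lemma}

\begin{proof}
Here $|B|=243$, and $P/B$ acts on the $e_i$ as a $3$-cycle. By Lemma \ref{ample}, $h=\sum e_i$ is ample. We have $h^2=4$ and $h\cdot e_i=1$.

By [SD], $h$ is very ample unless some $f\in N$ has $f^2=0$ and $f\cdot h=2$. For two such classes $f\neq f'$, the Hodge index theorem gives $f+f'=h$ or $f\cdot f'=1$. In the latter case $f-f'$ would be a root orthogonal to $h$. So there are at most two such classes; they are fixed by $P$ and lie in $T$. But $(\sum a_ie_i)^2=(\sum a_i)^2-3\sum a_i^2$, so isotropic vectors of $T$ have degree divisible by $3$. Hence $X$ is a smooth quartic, and the $e_i$ are four lines forming a plane section. We put this plane at infinity.

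The group $B$ preserves each $e_i$. If the lines were not concurrent, $B$ would fix the plane pointwise and would be abelian, whereas $\psi$ is irreducible. So we may choose affine coordinates $x,y,w$ in which the leading form of the equation $F$ depends only on $x,y$. Then $N_G(Z)$ acts on the $(x,y)$-plane by affine maps, and $B$ acts by translations. A non-trivial commutator in $B$ is $w\mapsto w+1$, after scaling. Thus $F$ is a polynomial in $x$, $y$ and $w^3-w$, and we may write $F=w^3-w-b(x,y)$ with $b$ reduced.

The $3$-cycle is a map \eqref{shear} with $c\ne0$, in suitable coordinates. Either all translations in $B$ are along the $x$-axis, or a commutator with this map is a non-trivial one. So Lemma \ref{normal} applies. We get $P\subset U(b)$, and the orders agree.
\end{proof}

\subsection*{The solvable case}
Let $|G|\ge46656$. Since $|H|\le1536$, we have $|P|\ge81$. We use the notation of Lemma \ref{three}.

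\emph{Step 1: $O_{3'}(K)=1$.} Let $t\in K$ have prime order $\ell\ne3$, and put $D=C_B(t)$. We claim that $|D|\le3$.

For $\ell=5,7$, the number $|X^t|$ is congruent to neither $6$ nor $-3$ modulo $\ell$. By \eqref{DL}, $D$ acts faithfully on $X^t$, which has at most four points. For $\ell=2$, Lemma \ref{inv} and parity give $\chi(gt)=2$ for $g\in D\setminus Z$, and $\chi(gt)=5$ for $1\ne g\in D\cap Z$. The traces of these elements on $N_t$ are $2$ and $-4$. So the sum of the traces over $D$ is $2|D|\pm6$, and it must be divisible by $|D|$. This proves the claim.

If $E$ were a minimal normal $3'$-subgroup of $K$, then $9\nmid|E|-1$. So $B$ would have an orbit of length at most $3$ on $E\setminus\{1\}$, giving $|B|\le9$, a contradiction.

\emph{Step 2: the normalizer $G'=N_G(Z)$.} Let $K_0$ be the kernel of $G'_N$ on $T$, and let $t\in K_0$ be a non-trivial $3'$-element. If $t$ inverted $z$, it would have trace $0$ on $S$ and $\chi(t)=6$, which is impossible. So $t$ commutes with $z$, and
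$$\chi(t)+\chi(tz)+\chi(tz^2)=18.$$
By \eqref{DL}, $\chi(tz)=\chi(tz^2)\le\chi(t)$. So $t$ is an involution, and $z$ moves exactly three points of $X^t$. A second such involution commuting with $t$ would fix one of these three points, but $C_2^2\not\subset\SL_2(k)$. Hence $|K_0|\le2|B|$, and $B$ is normal in $G'$.

Put $I'=[G':G'_N]$. By \eqref{index}, $I'$ is divisible by neither $8$ nor $13$. Suppose that a prime $\ell\ge5$ divides $I'$, and take $t\in G'$ of order $\ell$. It is non-symplectic, since $G'_N$ is a $\{2,3\}$-group, and it is trivial on $T$. By Lemma \ref{cent3}, $t$ acts non-trivially on the Frattini quotient of $B/Z$, which has dimension at most $4$. So $\ell=5$, $|B|=243$, and $t$ fixes no non-trivial element of $B/Z$.

Coset representatives of $B/Z$ form a basis of the endomorphisms of $\Q(\zeta_3)^9$. Computing the trace of conjugation by $t$ in this basis gives $|\psi(t)|^2=1$. Since the characteristic polynomial of $t$ is $\Phi_1^5\Phi_5$ or $\Phi_1\Phi_5^2$, it must be the latter. As $A_S$ is a quotient of $S^*/(1-z)S^*$, we get $|A_S^t|\le3$. By \eqref{glue}, $A_T=\Gamma\subset A_S^t$. So $T=U\oplus A_2$. Also $25\nmid I'$, since $\rk S<20$. We have shown:
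\begin{equation}\label{alt}
\text{either $I'\le4$, or $T=U\oplus A_2$ and $|G'|\le486\cdot2\cdot20<46656$.}
\end{equation}

\emph{Step 3: $G'=G$.} By Step 1, $Z$ lies in the center of $O_3(K)$. So its $G$-conjugates generate an abelian group $V\subset P$. Suppose that $V\ne Z$. Then $V\not\subset B$ by Lemma \ref{three}(1). So $T=U(3)\oplus A_2$, the group $V$ acts on $T$ as a $3$-cycle, and $r(V)=2$. The image of $G'$ in $S_4$ normalizes this $3$-cycle, so $|G'|\le2|B|\cdot6\cdot4$.

Each conjugate $Z'$ of $Z$ determines the plane $N^{Z'}\cap N_V$, an isotypic component for $V$. Distinct conjugates give distinct planes, by Lemma \ref{three}(1). So $[G:G']\le10$ and $|G|\le480|B|$, which forces $|B|=243$.

For $Z'\ne Z$, the pointwise stabilizer in $B$ of its plane has $r\ge6$, hence order at most $9$. The setwise stabilizer thus has order at most $27$, and the $B$-orbit of $Z'$ has length at least $9$. So $G$ acts $2$-transitively on ten conjugates. This is impossible, since a solvable $2$-transitive group has prime power degree.

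\emph{Step 4.} By \eqref{alt}, $|G|\le486\cdot24\cdot4=46656$. So equality holds, $|P|=729$, and the kernel of $G$ on $T$ has order $1944$. In the model of Lemma \ref{quartic}, a Sylow $2$-subgroup of this kernel acts faithfully on the plane and fixes four points at infinity. It is therefore generated by a homothety of order $8$. By Lemma \ref{normal}, $X\simeq Y_3$ with $G\subset G_3$, and the orders agree.

\subsection*{The nilpotent case}
Let $G=P\times H$ with $|G|\ge729$. By Lemmas \ref{three} and \ref{quartic}, it suffices to show that $H=1$. The group $H_N$ is $C_5$, $C_7$ or a $2$-group. If it has even order, let $\iota$ be a central involution.

Suppose that $|P|=3$. If $|H_N|\le16$, then $|H|\le16\cdot14$ by \eqref{table}, since $3\nmid I$. If $|H_N|\ge32$, then $H_N$ has an orbit of length at most $2$ among the two or five points of $X^\iota$ fixed by $P$. The stabilizer embeds in $\SL_2(k)$, so it is $Q_{16}$. Then $|H_N|=32$ and $I\le4$. In both cases $|G|<729$.

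Suppose that $|P|=9$. If $\iota$ exists, $P$ acts on $X^\iota$ as a Sylow $3$-subgroup of $S_8$. So $H_N$ fixes six points, whence $|H_N|=2$ and $I\le28$. If $|H_N|=1,5,7$, then $I\le66,10,4$, respectively. Again $|G|<729$.

So $|P|\ge27$. By Lemmas \ref{inv} and \ref{cent3} and by \eqref{index}, $H_N=1$ and $|H|$ divides $4$. Hence $|P|\ge243$ and $|B|\ge81$. Then $B$ has an abelian subgroup of order $27$ containing $Z$, on which $\psi$ is a sum of nine distinct characters. So $H$ acts on $S$ with eigenvalues $\pm1$.

This action is faithful. Indeed, a non-symplectic element acting trivially on $S$ would force $A_S=\Gamma$ by \eqref{glue}. Then $l\le3$, and $z$ would be of Nikulin type.

So if $H\ne1$, then $|H|=2$ and $|P|=729$. The involution acts as $-1$ on $S$, since $\psi$ is irreducible. It is trivial on $T$, since it commutes with a $3$-cycle in $S_4$. Therefore $\Gamma=0$, and $A_T\ne0$ is a quotient of $A_N$ with trivial action. This contradicts Theorem \ref{ss}. \qed

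\section{Wild groups in characteristic 2}

We prove Proposition \ref{P2}. Up to Proposition \ref{key} the arguments concern lattices only. There $N$ is any even $2$-elementary lattice of signature $(1,21)$ with $x^2\in\Z$ on $N^*$.

If $g\ne1$ is an admissible $2$-element and $a$ is the multiplicity of its eigenvalue $-1$, then $24-\chi(g)=n+a$ is even and $l\le(n+a)/2$. By Lemma \ref{nik}, it follows that
\begin{equation}\label{eight}
\chi(g)\le8.
\end{equation}
For an admissible $2$-group $Q$, we define the weighted order
$$f(Q)=|Q|\cdot2^{r(Q)}.$$
We call $Q$ \emph{large} if $|Q|\ge8$ and $f(Q)\ge2^{12}$. By \eqref{avg}, a large group has order at least $64$. Every admissible $2$-group of order at least $2^{11}$ is large.

\begin{definition}
An admissible involution $z$ is \emph{special} if $S=N_z$ has rank $16$ and $x^2\in\Z$ for all $x\in S^*$.
\end{definition}

In this case $T=N^z$ is $2$-elementary of signature $(1,5)$, with integral squares on $T^*$. So $T$ is $U\oplus D_4$ or $U(2)\oplus D_4$ [Ni2, Theorem 3.6.2]. Its Weyl chamber is a simplex. For $U\oplus D_4$, the diagram is $\tilde D_4$ with a vertex attached to one end, and its symmetry group is $S_3$. For $U(2)\oplus D_4$, the diagram is a star with center $e_0$ and ends $e_1,\dots,e_5$, and its symmetry group is $S_5$.

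Let $\Lambda$ be the negative definite Barnes--Wall lattice. It is the only even lattice of rank $16$, level $2$ and determinant $2^8$ without roots [SV]. Non-zero vectors of $\Lambda^*$ have square at most $-2$. The kernel of $O(\Lambda)\to O(A_\Lambda)$ is an absolutely irreducible extraspecial group $\mathcal E$ of order $2^9$. The quotient is the simple group $\Omega_8^+(2)$, which acts on $\mathcal E/\{\pm1\}$ as on its natural module, hence faithfully and without transvections (see [CS, Chapter 4], [At]).

\begin{lemma}\label{special}
Let $Q$ be an admissible $2$-group containing a special involution $z$. Then $z$ is the only one in $Q$. Let $B$ be the kernel of $Q$ on $T$. Then $f(Q)\le2^6|B|$.

If $|B|\ge64$, then $z$ is a square in $B$, all squares in $B$ lie in $\langle z\rangle$, $S\simeq\Lambda$ and $B\subset\mathcal E$. Moreover, an isometry of $N$ which is trivial on $A_N$ and preserves $T$ and its chamber then induces an even permutation of the simple roots. In particular $[Q:B]\le4$.
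\end{lemma}

\begin{proof}
Two distinct special involutions generate a dihedral $2$-group, which contains two distinct commuting ones, say $z$ and $z'$. The $(-1)$-eigenspace of $z'$ on $T$ has dimension $d\le2$, since $z'$ permutes the simple roots. Then $\rk N_{zz'}=2d\le4$, against \eqref{eight}. So $z$ is unique, hence central. The group $Q/B$ has $r(Q)$ orbits on the six simple roots, so $|Q/B|\le2^{6-r(Q)}$.

For $g\in B\setminus\langle z\rangle$, applying \eqref{eight} to $g$ and $gz$ shows that $g$ has trace $0$ on $S$. So a subgroup of $B$ not containing $z$ acts on $S\otimes\Q$ as a multiple of its regular representation, and has order at most $16$. An element of order $4$ with square different from $z$ would have $n=12$ and $l\le8$. An element of order $8$ with fourth power $z$ would have $n=16$ and $l\le4$. Both would be of Nikulin type with $\chi=8$, which is impossible. So all squares in $B$ lie in $\langle z\rangle$.

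If $|B|\ge64$, it follows that $B$ is not elementary abelian. So $z=g^2$ for some $g\in B$. By Lemma \ref{nik} and \eqref{rogers}, $2^6<|A_S|\le2^8$. The bilinear form on $A_S$ is alternating, so $|A_S|=2^8$ and $S\simeq\Lambda$.

An isometry acting trivially on $A_N=\Gamma^\perp/\Gamma$ has Dickson invariant $0$ on $A_S\oplus A_T$. It has invariant $0$ on $A_S$, since $\Omega_8^+(2)$ is simple. A transposition of simple roots $e,e'$ acts on $A_T$ as the reflection in $(e-e')/2$, which has invariant $1$. So the permutation is even.
\end{proof}

\begin{lemma}\label{base}
If $\sigma=1$, an admissible $2$-group $Q$ has order at most $2^7$ and is not large.
\end{lemma}

\begin{proof}
We use the following description from [Bo] and [DKo, Section 3]. The roots of $N$ and the $(-1)$-vectors of $N^*$ define reflections of $N$. A chamber of the resulting reflection group has $42$ walls of the first kind and $168$ of the second. The $42$ roots span $N$ and form the incidence graph of $\PP^2(\F_4)$. The symmetry group of the chamber is the automorphism group of this graph, of order $241920$. It permutes the $168$ walls transitively, as they correspond to hyperovals.

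We may assume $|Q|\ge64$. Take a general $h\in N^Q\otimes\R$ with $h^2>0$.

Suppose that some $(-1)$-vectors are orthogonal to $h$. Two of them in the same class of $A_N$ are equal up to sign, since otherwise their difference is a root. Two in different classes have product $\pm1/2$. So $Q$ acts on all of them by one sign character, which is non-trivial as $h$ is general. Its kernel $Q_0$ preserves a chamber and one of the $168$ walls, so $|Q_0|$ divides $1440$. Thus $|Q|=64$ and $r(Q)<r(Q_0)\le6$.

Otherwise $Q$ preserves a chamber. The subgroup $\mathrm{PSL}_3(\F_4)$ is trivial on $A_N$. The field automorphism is not, since it has $\chi=10$. So the collineations in $Q$ form a subgroup $Q_0\subset\mathrm{PSL}_3(\F_4)$ of index at most $2$, and $|Q|\le2^7$. If $Q=Q_0$, then $Q$ is a Sylow subgroup, with three orbits on points, and $r(Q)=4$.

Let $Q\ne Q_0$. The adjacency matrix $M$ of the graph has eigenvalues $\pm5$, once each, and $\pm2$. The space $N\otimes\Q$ is the sum of the eigenspaces for $5,-5,-2$. If a duality $g$ has trace $\tau$ on the last one, then $0\le\operatorname{tr}(gM)=10-4\tau$, so $\chi(g)=2+\tau\le4$. Since $r(Q_0)\le6$, averaging gives $r(Q)\le4$. In every case $f(Q)\le2^{11}$.
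\end{proof}

The following is the main step.

\begin{proposition}\label{key}
Every large admissible $2$-group $Q$ contains a special involution.
\end{proposition}

\begin{proof}
We use induction on $\sigma$. By Lemma \ref{base} we may assume $\sigma\ge2$. Choose $h\in N^Q\otimes\R$ with $h^2>0$, so general that a vector of $N^*$ orthogonal to $h$ is orthogonal to $N^Q$. For an isotropic $v\ne0$ in $A_N$, put
$$\Omega_v=\{u\in N^*\mid u\equiv v \bmod N,\ u^2=-2,\ u\cdot h=0\}.$$
This set is $Q$-stable. Its elements have integral products, and a product $\pm1$ would give a root in $N_Q$. So $\Omega_v=\{\pm u_1,\dots,\pm u_m\}$ with the $u_i$ mutually orthogonal.

\emph{Step 1: descent.} The overlattice $N'=N+\Z v$ is of the same kind as $N$, with invariant $\sigma-1$. Its roots orthogonal to $h$ are the $\pm u_i$. Let $W\simeq C_2^m$ be the group generated by their reflections. Each $g\in Q$ is uniquely a product $w_gg'$, where $w_g\in W$ and $g'$ permutes $u_1,\dots,u_m$. The map $g\mapsto g'$ is a homomorphism with kernel $C=Q\cap W$.

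Its image $Q'$ is trivial on $A_{N'}$ and fixes $h-\varepsilon\sum u_i$. For small $\varepsilon>0$ this vector is orthogonal to no root of $N'$, so $Q'$ is admissible. If $Q'$ has $o$ orbits on $\{u_i\}$, then $r(Q')=r(Q)+o$. Hence $Q'$ is large provided that
\begin{equation}\label{good}
|C|\le\min(8,2^o).
\end{equation}

\emph{Step 2: either $Q$ contains a special involution, or \eqref{good} holds for some $v$.} If some $\Omega_v$ is empty, \eqref{good} is trivial. So assume that none is. Given $v$, choose an isotropic $v'$ not orthogonal to it, and $u'\in\Omega_{v'}$. Then $u'\cdot u_i=a_i/2$ with $a_i$ odd. Bessel's inequality in the definite space $h^\perp$ gives
\begin{equation}\label{bessel}
a_1^2+\dots+a_m^2\le16.
\end{equation}

Suppose that $m=16$ for some $v$. After changing signs, $u'=\frac14\sum u_i$. Let $z$ be the product of the sixteen reflections. The lattice $N^*$ is generated by $u'$ and the vectors $x$ with all $x\cdot u_i\in\Z$. For such $x$, the number $\sum x\cdot u_i=2x\cdot2u'$ is even. So $zx-x=\sum(x\cdot u_i)u_i$ lies in $N$, and the projection of $x$ to the span of the $u_i$ has integral square $-\frac12\sum(x\cdot u_i)^2$. Also $zu'-u'=-2u'\in N$, and $2x\cdot u'\in\Z$. Hence $z$ is a special involution, which commutes with $Q$ and fixes $N^Q$. The group $\langle Q,z\rangle$ is large, so $z$ is a square in it by Lemma \ref{special}. Therefore $z\in Q$.

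Suppose that $m\le15$ for all $v$. We may assume $|C|=2^d>1$. An element $c\ne1$ of $C$ negates $j$ of the $u_i$, where $j\ge8$ by \eqref{eight}. If some $|a_i|\ge3$, then $m=8$ by \eqref{bessel}, so $|C|=2$ and \eqref{good} holds.

Otherwise $cu'\cdot u'=-2+j/4$. As $cu'\in\Omega_{v'}$, this product is $0$ or $\pm2$, so $j=8$. The orbit $Cu'$ thus consists of $2^d$ orthogonal vectors of $\Omega_{v'}$, and $d\le3$. Each $u_i$ not fixed by $C$ is negated by half of $C$. So the number of such $u_i$ is $8(2^d-1)/2^{d-1}$, which is $8$, $12$ or $14$. A $2$-group has at least $d$ orbits on a set of this size. This proves \eqref{good}.

\emph{Step 3: return to $N$.} Assume \eqref{good}. By induction, $Q'$ contains an involution $z$ which is special for $N'$. Let $S',T',\Gamma',B'$ be the associated objects. By Lemma \ref{special}, $|B'|\ge64$ and $S'\simeq\Lambda$.

If $zu_i=u_j$ with $j\ne i$, then $(u_i-u_j)/2\in S'^*$ has square $-1$, which is impossible. So all $u_i$ lie in $T'$, and $B'$ commutes with $W$. Choose $g\in Q$ with $g'\in B'$ and $g'^2=z$. Then $g^2=z$, so $z\in Q$.

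It remains to show that $y^2\in\Z$ whenever $y$ is the projection to $S'\otimes\Q$ of some $x\in N^*$. For $g\in Q$ with $g'\in B'$, the vector $(1-g')y$ is the projection of $(1-g)x\in N$. So $g'\mapsto(1-g')y \bmod S'$ defines a map $B'\to\Gamma'$, which is a homomorphism since $B'$ is trivial on $A_{S'}$. Its kernel contains $z$, and has order at least $4$ because $|\Gamma'|\le16$. Thus some $g'\in B'\setminus\langle z\rangle$ satisfies $(1\pm g')y\in S'$.

If $g'^2=z$, then $2y^2=((1-g')y)^2$ is even. If $g'^2=1$, then $g'$ and $g'z$ are of Nikulin type. So $(1-g')y$ and $(1+g')y$ lie in orthogonal copies of $E_8(2)$, and $4y^2\in4\Z$. In both cases $y^2\in\Z$.
\end{proof}

We return to $X$ and $G$. By the results above, $|P|\le2^{11}$.

\begin{lemma}\label{plane}
Let $|P|=2^{11}$, and let $z\in P$ be the special involution. Then $B=\mathcal E$, $T=U(2)\oplus D_4$ and $|\Gamma|\ge8$. Moreover $(X,P)\simeq(Y(b),U(b))$ with $b$ standard. The group $C_G(z)$ acts on the $(x,y)$-plane by affine maps, and $e_1,\dots,e_5$ correspond to the zeros of the leading form of $b$.
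\end{lemma}

\begin{proof}
By Lemma \ref{special}, $B=\mathcal E$, and $P/B$ is a four-group in $A_5$, fixing $e_5$, say. The module $A_T$ consists of the vectors of even weight in $\F_2^5$, and its largest quotient with trivial action of $P/B$ has order $2$. So $|\Gamma|\ge8$ by \eqref{glue}. An involution of $P/B$ fixes only four elements of $A_T$. Hence $P/B$ acts faithfully on $\Gamma\subset A_S$, and embeds in $\Omega_8^+(2)$.

A root of $N$ outside $T$ projects to a non-zero vector of $S^*\simeq\Lambda^*$. So its projection to $T^*$ is non-zero of non-negative square, and its mirror misses the positive cone of $T$. It follows that $e_0,\dots,e_5$ are $(-2)$-curves, and that $h=2e_0+e_1+\dots+e_5$ is nef. We have $h^2=2$ and $h\cdot e_0=1$, and the only curves orthogonal to $h$ are $e_1,\dots,e_5$. Each $h-e_i$ with $i\ge1$ is a fibre of type $\tilde D_4$ of a genus one pencil, so $|h|$ has no base points. It defines a morphism $X\to\PP^2$ of degree $2$. This maps $e_0$ isomorphically to a line, which we put at infinity, and contracts the other $e_i$ to five points of that line.

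The group $B$ fixes these points, so it acts on the plane by translations. As $B$ is not abelian, $z$ acts trivially on the plane. So the covering is separable, with an equation
$$w^2+u(x,y)w=b(x,y),\qquad u\ne0,\quad\deg u\le3,\quad\deg b\le6.$$
In suitable coordinates $P$ acts by maps \eqref{shear}, with $c$ running over a group $C$ of order $4$. The translations along the $x$-axis form the fixed space in $B/\langle z\rangle$ of any involution of $P/B$. This space has index at least $4$, as there are no transvections. It has order at least $4$, since it contains the commutators $(ca',0)$ for $c\in C$. The invariant polynomial $u$ has degree at most $3$, so it is independent of $x$, and then also of $y$. We may take $u=1$ and $b$ reduced.

Since $e_0$ maps isomorphically to the line at infinity, $b_6$ is a square, hence zero. The singular points of the double plane then lie over the zeros of $b_5$. So these zeros are the images of $e_1,\dots,e_5$. They consist of the direction of the $x$-axis and one $C$-orbit. After a shear, Lemma \ref{normal} applies. We get $P\subset U(b)$, and the orders agree.
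\end{proof}

Next we control the odd part of $G$.

\begin{lemma}\label{odd}
\begin{enumerate}
\item Either $|H|\le27$, or $(|H_N|,I)$ is $(1,33)$ or $(21,3)$.
\item If $7$ divides $|K|$, then $|P|\le2^7$.
\item If $P$ commutes with an element $t\in G$ of odd prime power order $m\ge7$, then $|P|\le32$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\varphi(I)\le r(H_N)-1$, and $I\ne7,15,21$ by \eqref{index}. Going through $|H_N|=1,3,5,7,9,21$ leaves only the case $(9,5)$ to exclude. There an element $t$ of order $5$ centralizes $H_N=C_3^2$. Each non-trivial character of $H_N$ occurs twice in $N$, so $t$ is trivial on $N_{H_N}$ and $\rk N_t=4$. Thus $\chi(tg)=1$ for $1\ne g\in H_N$. So $X^{tg}$ is a single point. It is fixed by $C_3^2$, which does not embed in $\SL_2(k)$.

(2) Let $t\in K$ have order $7$, and put $L=N^t$. This lattice has rank $4$, and $A_N$ is the $2$-part of $A_L$. So $\sigma\le2$. If $\sigma=2$, then $L(1/2)\otimes\Z_2$ is even and unimodular. Since $\det N_t\equiv\Phi_7(1)^3\Phi_7(-1)^3$ modulo squares, its determinant is $-7$ modulo squares, hence a $2$-adic square. So it is $U^2\otimes\Z_2$, and $A_N$ is split, against Theorem \ref{ss}. Thus $\sigma=1$, and Lemma \ref{base} applies.

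(3) Let $\ker\Phi_m(t)\otimes\Q\simeq\Q(\zeta_m)^e$, where $1\le e\le3$. A $2$-subgroup of $\GL_e(\Q(\zeta_m))$ has a rational character. So by the Minkowski--Schur bound,
\begin{equation}\label{schur}
\text{its order is at most $2,\ 8,\ 16,\ 128$ for $e=1,2,3,4$.}
\end{equation}
The kernel of $P$ on this space has $r\ge1+6e$. By \eqref{avg}, its order is at most $16,2,1$ for $e=1,2,3$.
\end{proof}

\subsection*{The solvable case}
Let $|G|\ge30720$. Suppose that $|P|\le2^{10}$. Then $|H|\ge30$, and Lemma \ref{odd}(1) and (2) leave only $K=P$, $|P|=2^{10}$ and $I=33$. An element of order $11$ acts non-trivially on $P$, by Lemma \ref{odd}(3). As $2$ has order $10$ modulo $11$, the group $P$ is elementary abelian, and its non-trivial characters are permuted freely. So $11$ divides $\rk N_P$. But $16\le\rk N_P\le21$ by \eqref{avg}. Hence $|P|=2^{11}$, and we use the notation of Lemma \ref{plane}.

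Suppose that $K$ has a minimal normal subgroup $E$ of odd order. Then $|E|\le9$, so $B$ does not act faithfully on $E$, and therefore $z$ centralizes $E$. So $E$ normalizes $B=\mathcal E$, and $[E,B]\subset E\cap B=1$. By irreducibility $E$ is trivial on $S$, whereas $\rk N_E\ge12$. Thus $O_{2'}(K)=1$. It follows that $z\in O_2(K)$, and by uniqueness $z$ is central in $G$.

Now $K/B$ is a solvable subgroup of $A_5$ containing a four-group, so $|K|\le2^9\cdot12$. If $|\Gamma|=8$, then $A_N$ has a $G$-equivariant quotient of order $2$, so $I=1$. If $|\Gamma|=16$, then $\sigma=2$. In this case $\mu_I$ acts freely on the five non-zero isotropic vectors of $A_N$, so $I$ divides $5$. Hence $|G|\le2^9\cdot12\cdot5=30720$, and equality holds.

The image of $G$ in $S_5$ normalizes $K/B=A_4$, so it fixes $e_5$. An element of order $5$ is therefore trivial on $T$, and acts on the plane as a homothety. By Lemma \ref{normal}, $X\simeq Y_2$ with $G\subset G_2$, and the orders agree.

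\subsection*{The nilpotent case}
Let $G=P\times H$ with $|G|\ge2048$. By Lemma \ref{plane}, it suffices to derive a contradiction from $H\ne1$. By Lemma \ref{odd}(1), $|P|\ge64$. By Lemma \ref{odd}(3), $H$ has no element of prime power order at least $7$. Therefore $|H|\in\{3,5,9,15,25,27\}$ and $I\in\{1,3,5\}$.

Suppose first that $P$ has a large subgroup. Then $P$ contains a special involution $z$, which is central in $G$, and $|B|\ge64$. An element of $H$ acting trivially on $S$ is trivial on $A_S/\Gamma\ne0$. So it is symplectic with $\chi>8$, hence trivial. Thus $H$ embeds in $\Omega_8^+(2)$, and it fixes the subspace $B/\langle z\rangle$ of dimension at least $5$. The fixed space of a group of odd order is non-degenerate, so it has dimension $6$. Hence $|H|=3$, $|B|\le128$ and $|G|\le1536$, a contradiction.

So we may assume that
\begin{equation}\label{small}
|Q|\le2^{11-r(Q)}\quad\text{for all $Q\subset P$ with $|Q|\ge8$.}
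\end{equation}
We shall use the following consequence of \eqref{DL}. If $t\in H$ has prime order $\ell$ and $F=X^t$ is finite, then there is a rational representation $V$ of $P$ with
\begin{equation}\label{split}
\Q^2\oplus(N^t\otimes\Q)\simeq\Q^F\oplus V,\qquad\Q^2\oplus(N\otimes\Q)\simeq\Q^F\oplus V^{\ell}.
\end{equation}

\emph{Case 1: $5$ divides $|H|$.} Let $t$ have order $5$, with $N_t\otimes\Q\simeq\Q(\zeta_5)^e$. If $e$ is odd, $P$ has a one-dimensional constituent on this space. Its kernel has index at most $2$ and $r\ge5$, so $|P|\le128$ by \eqref{small}. If $e=2$ or $4$, the same bound follows from \eqref{schur} and \eqref{avg}. So $|H|=25$.

Now take $t$ symplectic. By \eqref{split}, $P$ acts faithfully on $N^t$, which has rank $6$. A non-symplectic element of $H$ acts non-trivially on $A_N$, hence on $N^t$, and splits $N^t\otimes\Q$ as $\Q(\zeta_5)\oplus\Q^2$. The second summand contains an invariant ample class. So $|P|\le4$, a contradiction.

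\emph{Case 2: $H$ is a $3$-group with a symplectic element $t\ne1$.} Here $|F|=\dim V=6$. Let $P_1$ be the kernel of $P$ on $F$. By \eqref{eight} and \eqref{split}, non-trivial elements of $P_1$ have trace at most $0$ on $V$. So a subgroup of $P_1$ with a non-zero fixed vector in $V$ has order at most $4$. Since $V$ has a constituent of dimension at most $2$, there is such a subgroup of index at most $4$. Hence $|P_1|\le16$.

If $V^P\ne0$, then $|P|\le16\cdot4$. Otherwise $P$ has $r(P)+2\ge3$ orbits on $F$, and $|P|\le8\cdot16$. So $|H|=27$ and $H_N=C_3^2$. Then $H_N/\langle t\rangle$ acts freely on $F$ and commutes with $P$. This gives $[P:P_1]\le2$ and $|P|\le32$, a contradiction.

\emph{Case 3: $H=\langle t\rangle$ is non-symplectic of order $3$.} By \eqref{small}, $|P|=2^{10}$ and $r(P)=1$. The smooth scheme $X^t$ lifts together with $t$. By [AS], either it consists of three points, or it contains curves, all of genus at most $5$.

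In the first case $\dim V=7$, and $V^P=0$ since $r(P)=1$. The kernel of a one-dimensional constituent of $V$ has index $2$ and $r\ge4$, against \eqref{small}.

In the second case the sum of the fixed curves is $P$-invariant, hence ample. So it is a single smooth curve $C$, of genus $\gamma$ with $2\le\gamma\le5$. The element $t$ acts on the normal bundle of $C$ by a non-trivial scalar. So it splits $H^0(X,\mathcal O(C))$ as $k\oplus H^0(C,\omega_C)$, compatibly with $P$. Hence the kernel of $P$ on $C$ acts trivially on $|C|$. Since $|C|$ defines a morphism of degree at most $2$ onto its image, this kernel has order at most $2$. A $2$-group acting faithfully on $C$ has order at most $8\gamma^2\le200$ [Na, Theorem 1]. Thus $|P|\le2^8$, a contradiction.

This proves Proposition \ref{P2}, and with it Theorem \ref{main}. \qed

\end{document}
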